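# Poincaré duality and the quantization formula for singular reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be the zero level, possibly singular, of the moment map of a closed Hamiltonian $G$-manifold. We prove that the Riemann–Roch pairing on $K_G(Z)$ satisfies Poincaré duality over the integers. As an application, we determine the exact range of coefficients for which quantization commutes with reduction.

## §0. Introduction

Let a compact connected Lie group $G$ act on a closed symplectic manifold $(M,\omega)$ with equivariant moment map $\mu:M\to\mathfrak g^*$. Fix an invariant inner product, which identifies $\mathfrak g^*$ with $\mathfrak g$, and an invariant compatible almost complex structure. We write $K_G$ for $K^0_G$. For $E\in K_G(M)$, let $Q(M,E)\in R(G)$ be the index of the Spin$^c$-Dirac operator with coefficients in $E$, and let $Q(M,E)^G\in\mathbb Z$ be the multiplicity of the trivial representation in it.

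Put $Z=\mu^{-1}(0)$. No regularity assumption is made. Deforming the Dirac symbol by the Hamiltonian vector field of $\frac12|\mu|^2$ gives a transversally elliptic symbol near $Z$ (cf. [P], [PV]). The invariant part of its twisted index is a homomorphism
$$Q_Z:K_G(Z)\longrightarrow\mathbb Z. \tag{0.1}$$
If $0$ is a regular value, $Q_Z$ is the Riemann–Roch number on the orbifold $Z/G$. If $L$ is a prequantum line bundle, then $Q(M,L)^G=Q_Z(L)$, and the theorem of Meinrenken–Sjamaar [MS] and Tian–Zhang [TZ1] computes this number on a nearby regular reduction.

That theorem concerns one coefficient bundle. Our purpose is to treat all of them. At a singular value, $K_G(Z)$ has infinite rank and the cohomology of $Z/G$ need not satisfy Poincaré duality. We show that the pairing defined by $Q_Z$ nevertheless behaves like that of a closed manifold.

For an integer $n\ge0$, call an element of an abelian group $A$ *$n$-null* if it lies in $nA+A_{\rm tors}$. Thus $0$-null means torsion.

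**Theorem 0.1.** *For any $n\ge0$, a class $E\in K_G(Z)$ is $n$-null if and only if*
$$Q_Z(E\otimes F)\in n\mathbb Z\quad\text{for all }F\in K_G(Z). \tag{0.2}$$

So the pairing on $K_G(Z)/\text{torsion}$ is nondegenerate, and it stays nondegenerate modulo every prime.

To state the applications, we recall the critical set of $|\mu|^2$ from [K]. It is the disjoint union of $Z_0=Z$ and finitely many sets $G\times_{G_j}Z_j$, $1\le j\le N$. Here $G_j$ is the centralizer of a nonzero $\beta_j\in\mathfrak g$, and
$$Z_j=X_j\cap\mu^{-1}(\beta_j)$$
for a component $X_j$ of the zero set of the vector field $\beta_j$. We order them so that $|\beta_1|\le\dots\le|\beta_N|$.

The element $\beta_j$ acts on the fibres of a $G_j$-bundle over $Z_j$ with eigenvalues $\sqrt{-1}\,w$. The *weights* $w$ grade the ring $K_{G_j}(Z_j)$ by $\mathbb R$. The sign of $\mu$ is the one for which a prequantum line bundle has positive weight. Let $\nu_j$ be the complex normal bundle along $Z_j$ of the corresponding Kirwan stratum, and let $\eta_j\ge0$ be the weight of $\det\nu_j$.

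**Theorem 0.2.** *Let $b_1,\dots,b_N\in\mathbb R$. Let $\mathcal W\subset K_G(M)$ consist of the classes whose weights on $Z_j$ lie in $[b_j,b_j+\eta_j)$ for every $j\ge1$. Then restriction $\mathcal W\to K_G(Z)$ is an isomorphism, and*
$$Q(M,E^*\otimes F)^G=Q_Z(E^*\otimes F)\quad\text{for all }E,F\in\mathcal W. \tag{0.3}$$

Call a class *nonnegative* if its weights on every $Z_j$, $j\ge1$, are nonnegative. This is the K-theoretic form of the condition on the coefficients in [TZ1, (1.4)] and [TZ2]. The next result says exactly how far that condition can be relaxed.

**Theorem 0.3.** *For $E\in K_G(M)$, the following are equivalent.*

*(i) For every $j\ge1$, the components of $E|_{Z_j}$ of weight $\le-\eta_j$ are torsion.*

*(ii) $Q(M,E\otimes F)^G=Q_Z(E\otimes F)$ for every nonnegative $F\in K_G(M)$.*

The multiplicities on $M$ also determine the ring $K_G(Z)/\text{torsion}$.

**Corollary 0.4.** *Let $L$ be an equivariant prequantum line bundle and let $E\in K_G(M)$. Then $E|_Z$ is $n$-null if and only if, for each $F\in K_G(M)$, one has $Q(M,E\otimes F\otimes L^k)^G\in n\mathbb Z$ for all large $k$.*

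The principle that quantization commutes with reduction is due to Guillemin–Sternberg [GS]. In algebraic geometry, the bound $-\eta_j$ was found by Teleman [T], and the intervals of length $\eta_j$ are the windows of Halpern-Leistner [H] and Ballard–Favero–Katzarkov [BFK]. Their topological K-theory is studied in [HP]. Theorem 0.2 and the implication (i) $\Rightarrow$ (ii) are symplectic counterparts of these results. They follow by combining the surjectivity argument of Harada–Landweber [HL] with the localization formula of Paradan [P] and Paradan–Vergne [PV].

The main new results are Theorem 0.1 and its consequences, the implication (ii) $\Rightarrow$ (i) and Corollary 0.4. At a regular value, the case $n=0$ of Theorem 0.1 follows from Kawasaki's index formula and Poincaré duality on the inertia orbifold. The cohomological analogue of Corollary 0.4 at a regular value is due to Jeffrey–Kirwan [JK]. At singular values, pairings in intersection cohomology were computed in [JKKW], and the algebraic work closest to Theorem 0.1 is the semiorthogonal decomposition of quotient stacks by Špenko–Van den Bergh [SV]. I have not found Theorem 0.1 at a singular value in the literature, even for projective $M$.

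Section 1 recalls the localization formula and proves Theorem 0.2. Section 2 proves Theorem 0.1. Section 3 contains the applications and some remarks.

## §1. A localization formula and its consequences

### a) The stratification

We use the following facts from [K, §§4–5], [L] and [HL, §3]. K-theory of noncompact spaces is taken to be representable K-theory.

The descending gradient flow of $|\mu|^2$ decomposes $M$ into invariant submanifolds $S_0,\dots,S_N$. The stratum $S_0$ retracts equivariantly onto $Z$, and $S_j$ onto $G\times_{G_j}Z_j$. Each $M_j=S_0\cup\dots\cup S_j$ is open, and $S_j$ is closed in $M_j$.

Split the normal bundle of $X_j$ as $N_j^+\oplus N_j^-$ according to the sign of the weights. Let $\mathfrak u_j$ be the positive weight part of $\mathfrak g\otimes\mathbb C$. Along $Z_j$, the orbit directions embed $\mathfrak u_j$ in $N_j^+$, and $\nu_j=N_j^+/\mathfrak u_j$. The Thom isomorphism gives a long exact sequence
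$$\cdots\to K^*_{G_j}(Z_j)\xrightarrow{\ i_j\ }K^*_G(M_j)\to K_G^*(M_{j-1})\to\cdots, \tag{1.1}$$
in which
$$i_j(f)|_{Z_j}=e_jf,\qquad e_j=\sum_p(-1)^p\Lambda^p\nu_j^*.$$
We put $e_0=1$ and $G_0=G$.

**Lemma 1.1.** *Let $j\ge1$. If $x\in K^*_{G_j}(Z_j)$ is nonzero with lowest weight $w_1$ and highest weight $w_2$, then $e_jx$ has lowest weight $w_1-\eta_j$ and highest weight $w_2$. For any $b\in\mathbb R$, the group $K^*_{G_j}(Z_j)$ is the direct sum of $e_jK^*_{G_j}(Z_j)$ and the subgroup of classes with weights in $[b,b+\eta_j)$.*

*Proof.* The highest component of $e_j$ is $1$. Its lowest is the unit $\pm\det\nu_j^*$, of weight $-\eta_j$. This proves the first assertion, and shows that the two subgroups meet in zero.

Given $x$, subtract $e_jx'$, where $x'$ is the part of $x$ of weight $\ge b+\eta_j$. This creates no component below $b$. It lowers the highest weight by at least a fixed positive amount, until that weight is below $b+\eta_j$. Using the lowest component of $e_j$ in the same way removes the weights below $b$ in finitely many steps. $\Box$

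Since multiplication by $e_j$ is injective, (1.1) breaks into short exact sequences. Lemma 1.1 then gives:

**Lemma 1.2.** *For any $b\in\mathbb R$, each class on $M_{j-1}$ has a unique extension to $M_j$ whose weights on $Z_j$ lie in $[b,b+\eta_j)$. If $s_j$ denotes this additive extension map, then*
$$K_G(M_j)=s_jK_G(M_{j-1})\oplus i_jK_{G_j}(Z_j). \tag{1.2}$$

In particular, $K_G(M)\to K_G(Z)$ is surjective. We also need the following.

**Lemma 1.3.** *A class $x\in K_G(M_k)$ whose restrictions to $Z_0,\dots,Z_k$ are $n$-null is itself $n$-null.*

*Proof.* We use induction on $k$, the case $k=0$ being clear. Write $x=s_k(x')+i_k(f)$. By induction $x'$ is $n$-null, hence so is $s_k(x')$. Restricting to $Z_k$ shows that $e_kf$ is $n$-null. Multiplication by $e_k$ is an isomorphism onto a direct summand, so $f$ is $n$-null. $\Box$

### b) The localization formula

For $j\ge1$, the closed manifold $X_j$ is a Hamiltonian $G_j$-manifold with moment map $\mu-\beta_j$ and zero level $Z_j$. So (0.1) defines a functional $Q_{Z_j}$ on $K_{G_j}(Z_j)$. Since $\beta_j$ acts trivially on $X_j$, this functional vanishes on classes of nonzero weight.

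The following is the invariant part of the nonabelian localization formula, specialized to the Spin$^c$ structure of an almost complex manifold.

**Theorem 1.4** ([P], [PV]). *For $E\in K_G(M)$,*
$$Q(M,E)^G=\sum_{j=0}^NQ_j(E), \tag{1.3}$$
*where $Q_j(E)$ is the invariant index of the deformed symbol near $G\cdot Z_j$. One has $Q_0=Q_Z$. For $j\ge1$, one has $Q_j(E)=Q_{Z_j}(\sigma_jE|_{Z_j})$, where*
$$\sigma_j=(-1)^{\operatorname{rk}N_j^+}\det N_j^+\otimes\operatorname{Sym}\bigl(N_j^+\oplus(N_j^-)^*\bigr)\otimes\sum_p(-1)^p\Lambda^p(\mathfrak u_j\oplus\mathfrak u_j^*). \tag{1.4}$$

The series $\sigma_j$ has only finitely many terms below any given weight. Its lowest term is $(-1)^{\operatorname{rk}\nu_j}\det\nu_j$. Therefore
$$Q_j(x)=0\quad\text{if all weights of }x\text{ are}>-\eta_j, \tag{1.5}$$
$$Q_j(e_jx)=Q_{Z_j}\bigl(x(1+\rho_j)\bigr), \tag{1.6}$$
where $\rho_j$ is a series with positive weights.

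*Proof of Theorem 0.2.* The first assertion follows by applying Lemma 1.2 for $j=1,\dots,N$. If $E,F\in\mathcal W$, the weights of $E^*\otimes F$ on $Z_j$ lie in $(-\eta_j,\eta_j)$. Hence (0.3) follows from (1.3) and (1.5). $\Box$

### c) Isolating one stratum

**Lemma 1.5.** *Let $0\le j\le k$, $E\in K_G(M_k)$ and $f\in K_{G_j}(Z_j)$. There is $F\in K_G(M_k)$ which vanishes on $Z_i$ for $i<j$, restricts to $e_jf$ on $Z_j$, has nonnegative weights on $Z_i$ for $j<i\le k$, and satisfies*
$$Q_i(EF)=0\quad\text{for all }i\le k,\ i\ne j. \tag{1.7}$$

*Proof.* Start with $i_j(f)$, or with $f$ if $j=0$. Extend it by Lemma 1.2, choosing each $b\ge0$ so large that $EF$ has positive weights on $Z_i$ for $i>j$. Then apply (1.5). $\Box$

**Lemma 1.6.** *Let $j\ge1$, and suppose Theorem 0.1 holds for $(X_j,G_j,\mu-\beta_j)$. Let $x\in K_{G_j}(Z_j)$ and $c\in\mathbb R$. If $Q_j(e_jxf)\in n\mathbb Z$ for every homogeneous $f$ of weight $\ge-c$, then the components of $x$ of weight $\le c$ are $n$-null.*

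*Proof.* Suppose not, and let $x_w$, with $w\le c$, be the lowest component which is not $n$-null. Take $f$ of weight $-w$. In (1.6), the lower components of $x$ contribute multiples of $n$. The higher components, and the term $x_wf\rho_j$, have positive weight and contribute zero. Thus $Q_{Z_j}(x_wf)\in n\mathbb Z$.

If $f$ has any other weight, then $Q_{Z_j}(x_wf)=0$. By Theorem 0.1 for $X_j$, the class $x_w$ is $n$-null, a contradiction. $\Box$

## §2. A proof of Theorem 0.1

If $E$ is $n$-null, (0.2) is clear. We prove the converse by induction on the rank $r$ of $G$, for all closed Hamiltonian manifolds and all invariant inner products at once.

For $r=0$ we have $Z=M$. The assertion is then the unimodularity of the index pairing on $K^0(M)/\text{torsion}$, which is Poincaré duality for a closed Spin$^c$ manifold.

Now let $r\ge1$, and assume the theorem in smaller rank. In a), we treat the critical sets other than the zero level. In b), we compare nearby levels. In c), we prove unimodularity at generic levels by crossing walls, and in d) we return to the singular level.

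### a) The case of a central torus acting trivially

**Proposition 2.1.** *Theorem 0.1 holds in rank $r$ if a nontrivial central torus $A\subset G$ acts trivially on $M$.*

*Proof.* We may assume that $M$ is connected and $Z$ is nonempty. Then $\mu$ annihilates the Lie algebra $\mathfrak a$ of $A$.

Choose a closed connected subgroup $G'$ with $G=AG'$ and $\Gamma=A\cap G'$ finite. Give $\mathfrak g'^*$ the norm for which the restriction map from the annihilator of $\mathfrak a$ is an isometry. The groups $G$ and $G'$ then have the same orbits, the same function $|\mu|^2$ and the same deformed symbol.

Decompose $K_G(Z)$ by characters $\chi$ of $A$, and $K_{G'}(Z)$ by characters of $\Gamma$. Restriction identifies the $\chi$-summand of the first group with the $\chi|_\Gamma$-summand of the second. The two functionals agree under this identification when $\chi$ is trivial. Each vanishes on the nontrivial summands of its own decomposition.

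Hence, if $E$ satisfies (0.2) for $G$, each component $E_\chi$ satisfies (0.2) for $G'$. Since $G'$ has smaller rank, every $E_\chi$ is $n$-null. $\Box$

The closure of $\exp(\mathbb R\beta_j)$ is central in $G_j$ and acts trivially on $X_j$. So Theorem 0.1 now holds for all the manifolds $X_j$, $j\ge1$, arising from a group of rank $r$.

### b) Moving the level

Let $T$ be a maximal torus and $C\subset\mathfrak t$ an open Weyl chamber, with $C=\mathfrak t$ if $G=T$. On $M'=M\times G/T$, set
$$\mu_a(x,gT)=\mu(x)-\operatorname{Ad}(g)a,\qquad Z'_a=\mu_a^{-1}(0). \tag{2.1}$$
For $a\in C$, this is the moment map of the product of $M$ with the opposite of the coadjoint orbit of $a$. One almost complex structure on $M'$ is compatible with all these symplectic forms.

For $a=0$ we have $Z'_0=Z\times G/T$, and $Q_{Z'_0}$ is defined by the same deformation of the symbol. Let $\pi:M'\to M$ be the projection.

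**Lemma 2.2.** *Let $a_0\in C\cup\{0\}$, and let $\varepsilon>0$ be sufficiently small. For $a\in C$ sufficiently close to $a_0$, let $U_a\subset M'$ be the union of the zero stratum of $\mu_a$ and its strata with $|\beta_j|<\varepsilon$. Then $Z'_{a_0}\subset U_a$, restriction $K_G(U_a)\to K_G(Z'_{a_0})$ is an isomorphism, and*
$$Q_{Z'_{a_0}}(F)=\sum_{S_j\subset U_a}Q_j(F)\quad\text{for }F\in K_G(U_a). \tag{2.2}$$
*Moreover, for $F\in K_G(M)$ and $V\in K_G(G/T)$,*
$$Q_{Z'_0}(\pi^*F\otimes V)=Q_Z\bigl(F\otimes Q(G/T,V)\bigr). \tag{2.3}$$

*Proof.* Choose $\varepsilon$ so that $|\mu_{a_0}|^2$ has no critical point in $\{0<|\mu_{a_0}|\le4\varepsilon\}$. For $a$ close to $a_0$, we have $|\mu_a-\mu_{a_0}|<\varepsilon/4$, and $|\mu_a|^2$ has no critical point in $\{\varepsilon/2\le|\mu_{a_0}|\le4\varepsilon\}$. Consider
$$\{|\mu_{a_0}|\le\varepsilon/2\}\subset\{|\mu_a|\le\varepsilon\}\subset\{|\mu_{a_0}|\le2\varepsilon\}\subset\{|\mu_a|\le3\varepsilon\}.$$
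The gradient flows show that both composites of two consecutive inclusions are equivariant homotopy equivalences. Hence all three inclusions induce isomorphisms in K-theory. The first set retracts onto $Z'_{a_0}$, and $U_a$ retracts onto the second. This proves the first assertion.

Along the segment from $a_0$ to $a$, the deformed symbols form a homotopy of transversally elliptic symbols on $\{|\mu_{a_0}|<2\varepsilon\}$, whose transversal characteristic sets stay in a fixed compact set. Homotopy invariance and excision for the index [A2] give (2.2).

For $a_0=0$, write the deforming vector field as $(\kappa,\kappa')$, with $\kappa$ tangent to $M$. Replace it by $(\kappa,s\kappa')$, $0\le s\le1$. The inner product of this field with the orbit direction $(\kappa,\kappa')$ is $|\kappa|^2+s|\kappa'|^2$. Near $Z'_0$ this vanishes only on $Z'_0$, so the symbols remain transversally elliptic. At $s=0$ the symbol is a product, and multiplicativity of the index gives (2.3). $\Box$

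### c) Generic levels

Let $\mu_T$ be the moment map of $T$. For each nonzero infinitesimal stabilizer $\mathfrak h\subset\mathfrak t$ of the $T$-action, $\mu_T$ maps each component of $M^{\mathfrak h}$ into an affine subspace parallel to $\mathfrak h^\perp$. Call these finitely many affine subspaces *walls*.

If $a\in C$ lies on no wall, then $G$ acts locally freely on the closed manifold $Z'_a$. Hence $K_G(Z'_a)$ is finitely generated. Let $\Delta(a)$ be the absolute value of the determinant of the form
$$(E,F)\longmapsto Q_{Z'_a}(E^*F)$$
on $K_G(Z'_a)/\text{torsion}$. Put $\Delta(a)=1$ if $Z'_a$ is empty.

**Proposition 2.3.** *One has $\Delta(a)=1$ for every $a\in C$ which lies on no wall.*

*Proof.* The chamber $C$ is unbounded, and $Z'_a$ is empty for large $|a|$. It therefore suffices to show that $\Delta$ is locally constant and does not change across a generic point of a hyperplane wall.

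We first describe the nonzero strata in Lemma 2.2 for $a_0\in C$. Every critical orbit of $|\mu_a|^2$ contains a point $(x,eT)$. The element $\beta=\mu(x)-a$ vanishes at both $x$ and $eT$. Thus $\beta\in\mathfrak t$ and $\mu(x)=a+\beta\in\mathfrak t$. If $\beta\ne0$, then $\mu(x)$ lies on a wall perpendicular to $\beta$.

If $a_0$ lies on no wall and $\varepsilon$ is small, $U_a$ therefore contains no nonzero stratum. Lemma 2.2 shows that $\Delta$ is constant near $a_0$.

Now suppose that $a_0$ lies on just one wall, a hyperplane normal to a primitive cocharacter $\xi$. Put $a_\pm=a_0\mp t\xi$, with $t>0$ small. For either sign, the nonzero critical orbits in $U_{a_\pm}$ are those through $(x,eT)$ with
$$x\in M^\xi\cap\mu^{-1}(a_0),$$
and the corresponding element is $\beta=\pm t\xi$. So the sets $Z_j\subset Z'_{a_0}$ are the same on the two sides. Only the sign of the grading and the normal bundles change. On each side we divide the weights by $t$, so that they become integers.

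Choose an integer $R$ larger than all the $\eta_j$ on both sides. Let $\mathcal V\subset K_G(Z'_{a_0})$ consist of the classes whose weights on every $Z_j$ lie in $[-R,R]$. This group, together with its form
$$\chi(E,F)=Q_{Z'_{a_0}}(E^*F),$$
does not depend on the side.

Fix one side $a=a_\pm$, and identify $K_G(Z'_{a_0})$ with $K_G(U_a)$. The nonzero strata in $U_a$ have the same $|\beta_j|$, so they are disjoint and closed in $U_a$. We may thus take each $i_j(f)$ to be supported on its own stratum.

Let $\mathcal V_0$ be the subgroup with weights in $[-R,-R+\eta_j)$ on each $Z_j$. Write $K_j^w$ for the weight $w$ part of $K_{G_j}(Z_j)$. By Lemmas 1.1 and 1.2, restriction gives $\mathcal V_0\cong K_G(Z'_a)$, and
$$\mathcal V=\mathcal V_0\oplus\bigoplus_j\ \bigoplus_{w=-R+\eta_j}^{R}i_j(K_j^w). \tag{2.4}$$

Each $K^w_j$ is finitely generated. Indeed, $Z_j$ is a closed $G_j$-manifold whose stabilizers all have the circle $\exp(\mathbb R\xi)$ as identity component. Each equivariant cell therefore contributes finite rank in each weight.

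We compute $\chi$ from (2.2), (1.5) and (1.6).

- On $\mathcal V_0$, it is the form $Q_{Z'_a}(E^*F)$.
- If $E\in\mathcal V_0$ and $f\in K_j^w$ with $w\ge-R+\eta_j$, then $E^*f$ has positive weights. Hence $\chi(E,i_j(f))=0$.
- Summands with different $j$ are orthogonal.
- If $g\in K_j^{w_1}$ and $f\in K_j^{w_2}$, the lowest component of $(e_jg)^*f$ is $g^*f$, of weight $w_2-w_1$. Hence $\chi(i_j(g),i_j(f))$ is zero for $w_2>w_1$, and equals $Q_{Z_j}(g^*f)$ for $w_2=w_1$.

So $\chi$ is block triangular with respect to (2.4). By Proposition 2.1, the form $Q_{Z_j}(g^*f)$ on $K_j^w/\text{torsion}$ is nondegenerate modulo every prime, and so has determinant $\pm1$. It follows that
$$\Delta(a_+)=\bigl|\det(\chi\text{ on }\mathcal V/\text{torsion})\bigr|=\Delta(a_-).\qquad\Box$$

The comparison of the two sides inside one larger window is modelled on the wall-crossing arguments of [H] and [BFK].

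### d) The singular level

*Proof of Theorem 0.1.* Let $E\in K_G(Z)$ satisfy (0.2), and extend it to $M$.

Passing to a finite cover of $G$ makes $K_G(Z)$ a direct summand of the new K-group, and $Q_Z$ vanishes on the other summands. So we may assume that $\pi_1(G)$ is torsion-free. By McLeod's theorem [Mc], the group $K_G(M')=K_T(M)$ is then spanned by classes $\pi^*F\otimes V$, with $F\in K_G(M)$ and $V\in K_G(G/T)$. From (0.2) and (2.3),
$$Q_{Z'_0}(\pi^*E\cdot F)\in n\mathbb Z\quad\text{for all }F\in K_G(M'). \tag{2.5}$$

Choose $a\in C$ close to $0$ and on no wall, and apply Lemma 2.2 with $a_0=0$. The set $U_a$ is an initial union of strata of $\mu_a$, so every class on it extends to $M'$. For each stratum $S_j\subset U_a$, insert in (2.5) the classes $F$ given by Lemma 1.5. Using (2.2) and (1.7), we get
$$Q_j(e_j\cdot\pi^*E\cdot f)\in n\mathbb Z\quad\text{for every }f. \tag{2.6}$$

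For $j=0$, Proposition 2.3 and (2.6) show that $\pi^*E|_{Z'_a}$ is $n$-null. For $j\ge1$, Proposition 2.1 and Lemma 1.6 show that $\pi^*E|_{Z_j}$ is $n$-null. By Lemma 1.3, $\pi^*E$ is $n$-null on $U_a$, and hence on $Z\times G/T$.

Finally, the index along $G/T$ is a left inverse of
$$\pi^*:K_G(Z)\to K_G(Z\times G/T)$$
by [A1, Proposition 4.9]. So $E$ is $n$-null. This completes the induction. $\Box$

## §3. Applications and further remarks

### a) The exact range of the quantization formula

*Proof of Theorem 0.3.* Assume (i), and let $F$ be nonnegative. Up to torsion, the weights of $EF$ on $Z_j$ are $>-\eta_j$. So (ii) follows from (1.3) and (1.5).

Assume (ii). Fix $j\ge1$, and let $f\in K_{G_j}(Z_j)$ be homogeneous of weight $\ge\eta_j$. Then $e_jf$ has nonnegative weights, so the class $F$ of Lemma 1.5, with $k=N$, is nonnegative. By (1.3) and (1.7),
$$0=Q(M,EF)^G-Q_Z(EF)=Q_j(e_jEf).$$
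Lemma 1.6, with $n=0$ and $c=-\eta_j$, gives (i). $\Box$

### b) Recovering the reduction from multiplicities

*Proof of Corollary 0.4.* The weight of $L$ on each $Z_j$, $j\ge1$, is positive. By (1.3) and (1.5), for $k$ large,
$$Q(M,EFL^k)^G=c_k,\qquad\text{where }c_k=Q_Z(EFL^k).$$
If $E|_Z$ is $n$-null, all the $c_k$ lie in $n\mathbb Z$.

For the converse, recall that the identity components of the stabilizers act trivially on $L|_Z$, by the Kostant formula. Hence some power $L^m|_Z$ is pulled back from a line bundle on the compact space $Z/G$. It follows that $(L^m-1)^d=0$ in $K_G(Z)$ for some $d$.

The sequence $(c_k)_{k\in\mathbb Z}$ thus satisfies an integral linear recurrence whose extreme coefficients are $\pm1$. If $c_k\in n\mathbb Z$ for large $k$, then $c_0\in n\mathbb Z$. Since $K_G(M)\to K_G(Z)$ is surjective, Theorem 0.1 applies. $\Box$

### c) Further remarks

First, the above contains the formula of [MS] and [TZ1] for generic shifts. Suppose that $M$ is connected, and that $E$ is a vector bundle satisfying Theorem 0.3(i) on which the identity components of the stabilizers of points of $Z$ act trivially. Let $a\in C$ be small and on no wall, with $\mu^{-1}(a)$ nonempty.

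Every nonzero stratum of $\mu_a$ then has $\eta_j>0$, because a connected manifold has only one open stratum. The class $\pi^*E$ has weight zero on the critical sets in $U_a$, since these lie over a neighbourhood which retracts equivariantly onto $Z$. So (2.2), (2.3) and (1.5) give
$$Q(M,E)^G=Q\bigl(\mu^{-1}(a)/T,\ E_a\bigr),$$
where $E_a$ is the orbifold bundle induced by $E$. One may take $E=L$.

Second, Theorem 0.3(i) admits coefficients with negative weights. An example is $\lambda^p(T^*M-\mathfrak g_{\mathbb C})\otimes L$, which Teleman considered in the projective case [T]. On $Z_j$, the negative weight part of $T^*M-\mathfrak g_{\mathbb C}$ is $\nu_j^*$. Its exterior powers therefore have weights $\ge-\eta_j$, and the factor $L$ makes the inequality strict.

Finally, all the results here concern indices, and they do not compare the kernels of Dirac operators degree by degree. When $Z$ is nonempty, Theorems 0.1 and 0.2 give a class in $\mathcal W$ with $Q_Z=1$. They do not decide whether $Q(M,L)^G$ is nonzero for a given prequantum line bundle. That question includes the saturation problem for tensor products and is not settled here.
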